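\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{cite}

\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\bG}{\overline{G}}
\newcommand{\tL}{\widetilde{L}}

\begin{document}

\begin{center}
{\bf \Large A counting proof of Thompson's conjecture\\ for the groups $D_4(q)$ and $D_8(q)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it Abstract: Gorshkov proved that a finite group with trivial center having the same set of conjugacy class sizes as a simple group $L=D_4(q)$ or $D_8(q)$ is isomorphic to $L$. We give a short proof of this theorem, valid for all $q$. It is based on counting orbits in normal subgroups.}

\section*{Introduction}

All groups in this paper are finite. We write $x^G$ for the conjugacy class of $x$ in $G$, and $N(G)$ for the set of sizes of the noncentral classes of $G$. A group $L$ is called \emph{recognizable} if every group $G$ with $Z(G)=1$ and $N(G)=N(L)$ is isomorphic to $L$.
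\medskip

\textbf{Thompson's Conjecture (\cite[Problem 12.38]{Kour}).} {\it Every nonabelian simple group is recognizable.}
\medskip

Chen \cite{Ch96,Ch99} settled the groups whose prime graph has at least three components, and Vasil'ev \cite{Vas} gave the first examples with connected prime graph. For the groups $D_n(q)=P\Omega^+_{2n}(q)$, Ahanjideh \cite{Ah} dealt with $n\neq4,8$, and the work of Darafsheh \cite{Dar} covers $n=4,8$ when $q\leq3$. Gorshkov \cite{Gor} treated the remaining values of $q$, which finished the groups of Lie type. For alternating groups the conjecture is known modulo the binary Goldbach conjecture; see the survey \cite{Vas26}. Our purpose is to give a simpler proof of Gorshkov's theorem.

\begin{theorem}
Let $q$ be a prime power and let $L$ be $D_4(q)$ or $D_8(q)$. If $Z(G)=1$ and $N(G)=N(L)$, then $G\simeq L$.
\end{theorem}

Together with \cite{Ah}, this gives the following.

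\begin{cor}
All simple groups $D_n(q)$ with $n\geq4$ are recognizable.
\end{cor}

The proof in \cite{Gor} starts from the main theorem of a separate paper \cite{GorBig}, which determines the order of $G$ at two large primes. It then constructs Hall subgroups and removes primes from a normal subgroup one family at a time. It also needs criteria for Sylow subgroups to be abelian or to commute, the prime graphs and spectra of simple groups, and the earlier results for $q\leq3$.

We use none of these. Let $p$ be the characteristic of $L$. By orbit counting, an abelian normal $t$-subgroup of $G/O_p(G)$ contains a nontrivial class of size at most $|L|_t$, and with two easy exceptions $L$ has no class sizes that small. For $D_4(q)$, a congruence modulo $q^4$ also gives $O_p(G)=1$. After this the two series are handled together. The classification of simple groups enters only through standard facts on their orders, automorphisms and centralizers.

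Several ideas are borrowed. Reducing to an almost simple quotient is the usual plan in this subject. The three primitive prime divisors that we use, Lemma \ref{simple}(i), and the first paragraph of the proof of Lemma \ref{last} have counterparts in \cite{Gor}; we prove what we need of them. Averaging over fixed points is familiar from the study of groups with bounded classes (see \cite{GM}), and Lemma \ref{fixed} is a special case of the theorem of \cite{IKMM}. Identifying a simple group from the cyclotomic factors of its order goes back to Artin (see \cite{KLST}).

\section{Notation and auxiliary results}

For a prime $t$, we write $a_t$ and $a_{t'}$ for the $t$-part and the $t'$-part of an integer $a$. A prime $t$ is a \emph{primitive divisor} of $a^i-1$ if $a$ has order $i$ modulo $t$; then $t\equiv1\pmod i$. By Zsigmondy's theorem \cite{zs}, such a prime exists whenever $a\geq2$, $i\geq3$ and $(a,i)\neq(2,6)$. Standard facts on groups of Lie type are taken from \cite{Carter,GLS}. The first lemma is elementary and well known.

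\begin{lem}\label{basic}
Let $K\unlhd H$ and $x,y\in H$.

(i) $|K:C_K(x)|\cdot|(xK)^{H/K}|$ divides $|x^H|$. Hence $|x^S|$ divides $|x^H|$ whenever $x$ lies in a subnormal subgroup $S$.

(ii) If $x$ and $y$ commute and have coprime orders, then $|(xy)^H|=|y^H|\cdot|x^{C_H(y)}|$.

(iii) If the order of $x$ is prime to $|K|$, then $C_{H/K}(xK)=C_H(x)K/K$.
\end{lem}

\begin{lem}\label{count}
Let $1\neq V\unlhd H$ and $b=\max_{h\in H}|V:C_V(h)|$. Then $|v^H|\leq b$ for some $1\neq v\in V$.
\end{lem}
\begin{proof}
We may assume that $b>1$. The number of $H$-classes in $V$ is the mean value of $|C_V(h)|$ over $h\in H$, so it is strictly greater than the integer $|V|/b$. Thus $V\setminus\{1\}$ is a union of at least $|V|/b$ classes.
\end{proof}

\begin{lem}\label{fixed}
Let $\ell\neq p$ be primes, and let an $\ell$-group $E$ act on an elementary abelian $p$-group $W$ with $C_W(E)=1$. Then $|C_W(x)|\leq|W|^{1/\ell}$ for some $x\in E$.
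\end{lem}
\begin{proof}
Over $\overline{\mathbb F}_p$, the module $W$ is a direct sum of nontrivial irreducible modules. On each summand $U$, some $z\in E$ acts as a scalar of order $\ell$. The spaces $C_U(xz^i)$ with $0\leq i<\ell$ are eigenspaces of $x$ for distinct eigenvalues. So the mean value of $\dim C_U(x)$ over $x\in E$ is at most $(\dim U)/\ell$. Now add over the summands.
\end{proof}

\begin{lem}\label{simple}
Let $S$ be a nonabelian simple group and $t$ a prime.

(i) Some $x\in S$ has $|x^S|_t=|S|_t$.

(ii) Let $S\leq A\leq\Aut(S)$, and let $\pi$ be a set of primes not dividing $|S|$. Then $S$ has a nontrivial $t'$-element $x$ such that no prime in $\pi$ divides $|x^A|$.
\end{lem}
\begin{proof}
(i) It suffices to find two centralizers of coprime orders. In $Alt_m$, take the cycle types $(m)$ and $(m-2,1,1)$ for odd $m$, and $(m-1,1)$ and $(m-2,2)$ for even $m$. In a sporadic group or the Tits group, an element of the largest prime order generates its own centralizer \cite{Atlas}; take this element and an involution. In a group of Lie type in characteristic $p$, the centralizer of a regular unipotent element is a $p$-group. The Steinberg character forms a $p$-block of defect zero, and an element of a defect class of this block has a centralizer of order prime to $p$.

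(ii) As $A/S$ is solvable, $A$ has a Hall $\pi$-subgroup $B$. It suffices to see that $C_S(B)$ is not a $t$-group, which is clear if $B=1$. A nontrivial group of automorphisms of order prime to $|S|$ exists only when $S$ is of Lie type, and it is conjugate to a group of field automorphisms (see \cite[Theorems 2.5.12 and 7.1.2]{GLS}). Then $C_S(B)$ contains a group of the same type over a subfield, whose order is not a prime power.
\end{proof}

Let $S$ be a simple group of Lie type, other than the Tits group, with field parameter $u=t^e$; thus $^2A_{m-1}(u)=PSU_m(u)$. The order formulas (see \cite{Atlas}) have the form
\begin{equation}\label{orders}
|S|=u^{\nu}P(u)/\delta,\qquad |\Aut(S)|=ge\,u^{\nu}P(u),\qquad P=\prod_{i=1}^{h}\Phi_i^{m_i},
\end{equation}
where $\Phi_i$ is the $i$-th cyclotomic polynomial and $m_h>0$. In all cases $g$ divides $6$, $g\leq\nu$, $h\geq2$, $\delta\leq\max(4,h)$ and $P(u)<u^{2\nu}$.

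\begin{lem}\label{poly}
(i) If $|S|_t=t^a$, then $|\Aut(S)|<at^{3a}$.

(ii) If $m_i\geq2$ for some $i>h/2$, then $i\geq4$ and $h=2i-2$. Moreover, either $S=D_i(u)$, or $i\equiv2\pmod4$ and $S={}^2A_{i-1}(u)$.
\end{lem}
\begin{proof}
Part (i) follows from (\ref{orders}), since $a=e\nu$.

For $A_{m-1}$ we have $h=m$, and $P$ divides $\prod_{j\leq m}(X^j-1)$, so (ii) is vacuous. For $B_m$, $C_m$, $D_m$, $^2D_m$ and $^2A_{m-1}$, the polynomial $P$ divides $\prod_{j\leq m}(X^{2j}-1)$, which forces $i\leq m$. Here $h=2m$, except that $h=2m-2$ for $D_m$ and for $^2A_{m-1}$ with $m$ even. So we are in one of these two cases and $i=m$. The factor $\Phi_m$ is repeated for $D_m$ only if $m$ is even, and for $^2A_{m-1}$ only if $m\equiv2\pmod4$.

The types $^2B_2$ and $^2G_2$ have no repeated factor. For the other exceptional types, $h$ and the largest index of a repeated factor are $(6,2)$ for $G_2$; $(12,4)$ for $^2F_4$; $(12,6)$ for $^3D_4,F_4,E_6$; $(18,6)$ for $^2E_6,E_7$; and $(30,12)$ for $E_8$.
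\end{proof}

From now on $L=D_n(q)$, where $n\in\{4,8\}$ and $q=p^f$ with $p$ prime. Put $d=(2,q-1)$. The group $\tL$ of inner-diagonal automorphisms of $L$ has order $d^2|L|$, and
\[
|L|=\frac{q^{n(n-1)}}{d^2}(q^n-1)\prod_{i=1}^{n-1}(q^{2i}-1),\qquad
q^{n^2-2}<\frac{q^{n^2}}{2d^2}<|L|_{p'}<q^{n^2}.
\]
Fix primitive divisors
\[
r\ \text{ of }\ q^{n-1}-1,\qquad s\ \text{ of }\ p^{(2n-2)f}-1,\qquad \ell\ \text{ of }\ p^{nf}-1.
\]
The prime $s$ does not exist for $L=D_4(2)$, and in this case we put $s=r=7$. We have $r,s\geq7$ and $\ell\geq5$. If $n=8$, then $r,s\geq29$ and $\ell\geq17$. Also $|L|_\ell=(q^n-1)_\ell^2$. Put
\[
\tau_r=(q^{n-1}-1)(q-1)/d^2,\qquad \tau_s=(q^{n-1}+1)(q+1)/d^2\quad(\text{if }s\neq r).
\]

\begin{lem}\label{rs}
Let $t\in\{r,s\}$ and $\alpha\in N(L)$.

(i) Every element of order $t$ in $L$ has an abelian centralizer of order $\tau_t$.

(ii) If $\alpha_t<|L|_t$, then $\alpha$ divides $|L|/\tau_t$, and so $\alpha_t=1$.

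(iii) $\alpha$ is divisible by $r$ or by $s$, unless $L=D_4(2)$ and $\alpha=|L|/7$.
\end{lem}
\begin{proof}
An element of order $t$ in $\Omega^+_{2n}(q)$ has a $2$-dimensional fixed space and $2n-2$ distinct eigenvalues other than $1$. Its centralizer in $O^+_{2n}(q)$ is $GL_1(q^{n-1})\times O_2^+(q)$ or $GU_1(q^{n-1})\times O_2^-(q)$, respectively. This gives (i). Note that $\tau_t$ is divisible by $|L|_t$.

Let $\alpha=|x^L|$ with $\alpha_t<|L|_t$. Then $x$ commutes with an element $y$ of order $t$. As $C_L(y)$ is abelian, $C_L(y)\leq C_L(x)$, which proves (ii). Also the order of $x$ divides $\tau_t$. If $s\neq r$, then $\tau_r$ and $\tau_s$ are coprime, because they divide the squares of $(q^{n-1}-1)/d$ and $(q^{n-1}+1)/d$. If $L=D_4(2)$, then $\tau_r=7$. This proves (iii).
\end{proof}

\begin{lem}\label{size}
Let $\alpha\in N(L)$.

(i) If $n=8$, then $\alpha_{p'}>q^{13}$.

(ii) If $n=4$, then $\alpha>q^8$, and $\alpha$ is a multiple of one of the numbers
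\[
c_0=(q^2+1)^2(q^6-1),\qquad c_1=q^2(q^4-1)(q^6-1)/d,\qquad q^6.
\]
\end{lem}
\begin{proof}
Let $\alpha=|x^L|$. The class size of a power of $x$ divides $\alpha$, so we may assume that $x$ has prime order.

Suppose that $x$ is semisimple. The centralizer $C$ of a preimage of $x$ in $Spin^+_{2n}(q)$ is the finite group of points of a connected reductive group of rank $n$. Its root system is a proper subsystem of $D_n$, with $\nu$ positive roots, say. By the order formula for reductive groups, $|C|_p=q^\nu$ and $|C|_{p'}\leq q^\nu(q+1)^n$. The center of $Spin^+_{2n}(q)$ has order $d^2$, so
\[
\alpha_p=q^{n(n-1)-\nu},\qquad \alpha_{p'}\geq |L|_{p'}\big/\big(q^{\nu}(q+1)^n\big).
\]
If $n=4$, then $\nu\leq6$. So $q^6$ divides $\alpha$, and $\alpha>q^{16}/(2d^2(q+1)^4)>q^8$. If $n=8$, then either $\nu\leq32$ or the subsystem has type $D_7$. In the first case $\alpha_{p'}>q^{30}/(q+1)^8>q^{14}$. In the second case $x$ has a nondegenerate eigenspace of dimension $14$, which $C_L(x)$ stabilizes. So $\alpha$ is a multiple of $q^{14}(q^8-1)(q^7\pm1)/(2(q\mp1))$, the number of subspaces of that isometry type. Hence
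\[
\alpha_{p'}\geq(q^8-1)(q^7-1)/(d(q+1))>q^{13}.
\]

Suppose that $x$ has order $p$. By the Borel--Tits theorem, $C_L(x)$ lies in a proper parabolic subgroup. For $n=8$ its index is prime to $p$ and exceeds $q^{14}$. For $n=4$ and odd $p$, the nontrivial unipotent classes of $\tL$ are as follows (see \cite{LS}).
\[
\begin{array}{l|l}
\text{Jordan type}&|x^{\tL}|\\ \hline
2^21^4&c_0\\
3\,1^5,\ 2^4&dc_1\\
3\,2^21&dc_1\cdot(q^4-1)\\
3^21^2&dc_1\cdot q^2(q^2+1)(q\pm1)^2/2\\
5\,1^3,\ 4^2&dc_1\cdot q^4(q^4-1)\\
5\,3&dc_1\cdot q^4(q^2-1)(q^4-1)\\
7\,1&dc_1\cdot q^6(q^2-1)(q^4-1)
\end{array}
\]
The first row consists of the root elements, which form one $L$-class. An element of type $3\,1^5$ commutes with an element of $SO_5(q)$ of nontrivial spinor norm, so its class splits into at most $d$ classes of $L$. By triality the same holds for type $2^4$. The other entries are multiples of $d^2c_1$. For $p=2$ we have $\tL=L$, and the classes of involutions have the sizes in the first three rows \cite{AS}. In every case $\alpha=c_0$ or $c_1$ divides $\alpha$, and both $c_0$ and $c_1$ exceed $q^8$.
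\end{proof}

In view of Lemma \ref{size}, put $\mu=q^8$ if $n=4$, and $\mu=q^{13}$ if $n=8$.

\begin{lem}\label{sylow}
Let $t\neq p$ be a prime. Then $|L|_t<\mu$, unless $n=8$ and $(q,|L|_t)$ is $(2,3^{10})$ or $(3,2^{28})$. In these two cases $|L|_t<q^{18}$.
\end{lem}
\begin{proof}
For odd $t$, the order formula gives $|L|_t\leq(q+1)^n(n!)_t$. This is less than $\mu$ unless $L=D_8(2)$, and
\[
|D_8(2)|_{2'}=3^{10}\cdot5^4\cdot7^2\cdot11\cdot13\cdot17^2\cdot31\cdot43\cdot127.
\]
Let $t=2$. If $n=4$, then $|L|_2=(q^2-1)_2^4<q^8$. If $n=8$, then $|L|_2=16(q^2-1)_2^8$. This equals $2^{28}$ for $q=3,5$, and $2^{28}<5^{13}$. For $q\geq7$ it is at most $2^{12}(q+1)^8<q^{13}$.
\end{proof}

In the rest of the paper, $G$ is a group with $Z(G)=1$ and $N(G)=N(L)$. Thus $|x^G|\in N(L)$ for every $1\neq x\in G$. By Lemma \ref{simple}(i), the least common multiple of $N(L)$ is $|L|$, so $|L|$ divides $|G|$.

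\section{Normal $p$-subgroups in the case of $D_4(q)$}

\begin{prop}\label{Op}
If $L=D_4(q)$, then $O_p(G)=1$.
\end{prop}

Suppose not, and let $M$ be a minimal normal subgroup of $G$ inside $O_p(G)$. The next two lemmas contradict each other.

\begin{lem}
$|M|=q^{12}$.
\end{lem}
\begin{proof}
Some nontrivial element of $M$ is central in a Sylow $p$-subgroup of $G$. By Lemma \ref{size}, its class size is a multiple of $c_0$. Hence $|M|>c_0>q^{10}$, and $c_0$ divides $|G:C_G(M)|$.

Let $E$ be a Sylow $\ell$-subgroup of $G$ and $W=[M,E]$, so that $M=C_M(E)\times W$. Since $|W|\equiv1\pmod\ell$, we have $|W|=q^{4k}$ for an integer $k$. By Lemma \ref{fixed}, some $x\in E$ has $|M:C_M(x)|\geq|W|^{4/5}$. Let $v\in C_M(E)$. As $M\unlhd C_G(v)$, Lemma \ref{basic} shows that $|v^G|\cdot|M:C_M(x)|$ divides $|(vx)^G|$. Therefore
\begin{equation}\label{key}
|v^G|_p\cdot q^{16k/5}\leq|L|_p=q^{12}.
\end{equation}
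Taking $v=1$, we get $k\leq3$.

Suppose that we can take $v\neq1$. Then $|v^G|$ is prime to $\ell$, whereas $\ell$ divides $c_0$ and $c_1$. So $q^6$ divides $|v^G|$, and (\ref{key}) gives $k\leq1$. Now $E/C_E(M)$ embeds in $GL_{4f}(p)$, so its order is at most $(q^4-1)_\ell$. But this order is divisible by $(c_0)_\ell=(q^4-1)_\ell^2$, a contradiction. Hence $M=W$, and $|M|>q^{10}$ forces $k=3$.
\end{proof}

\begin{lem}
$|M|\neq q^{12}$.
\end{lem}
\begin{proof}
Otherwise, splitting $M$ into $G$-classes and using Lemma \ref{size}, we obtain
\[
q^{12}=1+ac_0+bc_1+cq^6
\]
with nonnegative integers $a,b,c$. Here $a<q^2$, since $c_0>q^{10}$. Modulo $q^4$ we have $c_0\equiv-1-2q^2$ and $dc_1\equiv q^2$. Reducing the equation modulo $q^2$ gives $a=1$. Reducing it modulo $q^4$ then gives $b\equiv2d\pmod{q^2}$. As $2d<q^2$, it follows that $b\geq2d$. But $2dc_1=2q^2(q^4-1)(q^6-1)>q^{12}$.
\end{proof}

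This proves Proposition \ref{Op}.

\section{Proof of the Theorem for $D_4(q)$ and $D_8(q)$}

Put $K=O_p(G)$ and $\bG=G/K$. By Proposition \ref{Op}, $K=1$ if $n=4$. The class sizes of $\bG$ divide $|L|$, and $|L|_{p'}$ divides $|\bG|$.

\begin{lem}\label{quot}
Let $x\in\bG$.

(i) If $t\in\{r,s\}$, then $|x^{\bG}|_t$ is $1$ or $|L|_t$.

(ii) If $x$ is a nontrivial $p'$-element, then $|x^{\bG}|>\mu$. Moreover, $|x^{\bG}|$ is divisible by $r$ or by $s$, unless $L=D_4(2)$ and $|x^{\bG}|=|L|/7$.
\end{lem}
\begin{proof}
(i) A Sylow $t$-subgroup of the preimage of $C_{\bG}(x)$ acts by conjugation on the coset $x$ of $K$. The size of this coset is a power of $p$, so there is a fixed point $y$. Then $|x^{\bG}|_t=|y^G|_t$, and Lemma \ref{rs}(ii) applies.

(ii) Choose a preimage $y$ of $x$ of order prime to $p$. By Lemma \ref{basic}(iii), $|x^{\bG}|_{p'}=|y^G|_{p'}$, and for $n=4$ the two class sizes are equal. Now use Lemmas \ref{size} and \ref{rs}(iii).
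\end{proof}

\begin{lem}\label{abel}
$\bG$ has no abelian minimal normal subgroup.
\end{lem}
\begin{proof}
Such a subgroup $V$ is a $t$-group for some prime $t\neq p$. For every $x\in\bG$, the index $|V:C_V(x)|$ divides $|x^{\bG}|$, so it is at most $|L|_t$. By Lemma \ref{count}, some $1\neq v\in V$ has $|v^{\bG}|\leq|L|_t$. Thus $|L|_t>\mu$ by Lemma \ref{quot}, and we are in one of the two exceptional cases of Lemma \ref{sylow}.

If $q=2$, then $|L|_t=3^{10}$, and $3$ has order greater than $10$ modulo $r=127$ and modulo $s=43$. If $q=3$, then $|L|_t=2^{28}$, and $2$ has order greater than $28$ modulo $r=1093$ and modulo $s=547$. For an $r$-element $x$ we have $|V:C_V(x)|\equiv1\pmod r$, so $x$ centralizes $V$. The same holds for $s$-elements. Hence $|v^{\bG}|$ is prime to $rs$, contrary to Lemma \ref{quot}.
\end{proof}

\begin{lem}\label{socle}
There is a nonabelian simple group $S$ such that $S\leq\bG\leq\Aut(S)$ and $|S|$ divides $|L|$.
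\end{lem}
\begin{proof}
By Lemma \ref{abel}, the socle of $\bG$ is a product $X=S_1\times\dots\times S_k$ of nonabelian simple groups. Applying Lemma \ref{simple}(i) in each factor, we see that $|X|$ is the least common multiple of the class sizes of $X$. So $|X|$ divides $|L|$. It remains to rule out $k\geq2$.

\emph{Step 1. If $t\in\{r,s\}$ divides $|x^{\bG}|$ for some $x\in S_1$, then $t$ does not divide $|S_i|$ for $i>1$.} Otherwise take $y\in S_i$ with $t$ dividing $|y^{S_i}|$. The group $S_i$ is subnormal in $C=C_{\bG}(x)$, so $t$ divides $|y^C|$. The centralizer of $xy$ permutes the set $\{x,y\}$, so it contains $C_C(y)$ with index at most $2$. Hence $|(xy)^{\bG}|_t>|x^{\bG}|_t>1$, contrary to Lemma \ref{quot}(i).

\emph{Step 2. Some factor has order prime to $rs$.} Suppose that $t\in\{r,s\}$ divides $|S_1|$. By Step 1 and Lemma \ref{simple}(i), $t$ divides the order of no other factor. If $r=s$, we are done. Otherwise note that $S_1\unlhd\bG$, so $S_1$ contains a nontrivial element of the center of a Sylow $t$-subgroup of $\bG$. By Lemma \ref{quot}(ii), the class size of this element is divisible by the other prime in $\{r,s\}$. By Step 1 again, $|S_2|$ is prime to $rs$.

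\emph{Step 3.} Let $S$ be a factor of order prime to $rs$, let $j$ be the number of its conjugates, and put $A=N_{\bG}(S)/C_{\bG}(S)$. By Lemma \ref{simple}(ii), there is a nontrivial $p'$-element $x\in S$ with $|x^A|$ prime to $rs$. Since $k\geq2$,
\[
|x^{\bG}|=j\,|x^A|<j\,|S|\leq|X|/30<|L|/7.
\]
So Lemma \ref{quot}(ii) shows that $r$ or $s$ divides $j$, and that $j|S|>\mu$. On the other hand, $60^j\leq|S|^j\leq|L|$. If $n=4$, then $j\geq7$ and $|L|<q^{28}$, whence $|S|<q^4$ and $j<q^3$. If $n=8$, then $j\geq29$ and $|L|<q^{120}$, whence $|S|<q^5$ and $j<q^5$. In both cases $j|S|<\mu$, a contradiction.
\end{proof}

Thus $|L|_{p'}$ divides $|\Aut(S)|$. If $n=4$, then $|L|$ itself divides $|\Aut(S)|$.

\begin{lem}\label{char}
$S$ is a group of Lie type in characteristic $p$, other than the Tits group.
\end{lem}
\begin{proof}
Let $S$ be sporadic or the Tits group; we use the orders in \cite{Atlas}. No square of a prime greater than $13$ divides $|\Aut(S)|$. Since $\ell^2$ divides $|L|_{p'}$, we have $n=4$. As $|\Out(S)|\leq2$, the order of $L$ is $|S|$ or $|\Aut(S)|$. The exponent of $p$ in $|L|$ is $12f$. The only one of these orders in which a prime has exponent divisible by $12$ is $|\Aut({}^2F_4(2)')|$, and it is smaller than $|D_4(2)|$.

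Let $S=Alt_m$. Recall that $(m!)_p\leq2^{m-1}$. If $n=4$, then $m\geq12$ because $|L|>11!$, and
\[
m!/2\leq|L|<|L|_p^{7/3}\leq2^{7(m-1)/3}.
\]
This fails for all $m\geq12$. If $n=8$, then $m\geq2\ell\geq34$. A $3$-cycle or a double transposition is a $p'$-element, so $m^4/8>q^{13}$ by Lemma \ref{quot}. Hence
\[
m!/2^m\leq|S|_{p'}<q^{64}<(m^4/8)^5.
\]
This fails for all $m\geq34$.

Let $S$ be of Lie type in characteristic $t\neq p$, and let $|S|_t=t^a\leq|L|_t$. We use Lemmas \ref{poly}(i) and \ref{sylow}. If $n=8$, they give the false inequality $q^{62}<18q^{54}\log_2q$. If $n=4$, they give $q^{28}/(2d^2)<8q^{24}\log_2q$, which forces $q=3$. Then $|L|=2^{12}\cdot3^{12}\cdot5^2\cdot7\cdot13$, so $t^a\leq2^{12}$ and $|\Aut(S)|<2^{40}<|L|$, a contradiction.
\end{proof}

\begin{lem}\label{ident}
$S\simeq L$.
\end{lem}
\begin{proof}
We use the notation of (\ref{orders}), with $u=p^e$. First,
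\begin{equation}\label{top}
he\leq(2n-2)f.
\end{equation}
Indeed, otherwise $he>6$. A primitive divisor of $p^{he}-1$ then divides $\Phi_h(u)$ and exceeds $\delta$, so it divides $|S|$. But it does not divide $|L|$.

By (\ref{top}), $e\leq(n-1)f<\ell$. So $\ell$ does not divide $ge$, and $|L|_\ell=(q^n-1)_\ell^2$ divides $P(u)$. If $\ell$ divides $\Phi_i(u)$ with $i\leq h$, then $nf$ divides $ie$, and (\ref{top}) gives $ie=nf$. Thus there is only one such $i$. Since $\Phi_i(u)$ divides $u^i-1=q^n-1$, we have $m_i\geq2$. Also $i>h/2$ by (\ref{top}), so Lemma \ref{poly}(ii) applies.

Now $he=(2i-2)e=2nf-2e$, and (\ref{top}) yields $e\geq f$. If $e>f$, then $4\leq i<n$, so $n=8$ and $he<14f$. In this case $s$ divides neither $P(u)$ nor $ge$, although it divides $|\Aut(S)|$. Hence $e=f$ and $i=n$. As $4$ divides $n$, we conclude that $S=D_n(q)$.
\end{proof}

\begin{lem}\label{last}
$G\simeq L$.
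\end{lem}
\begin{proof}
Suppose that $K\neq1$, so that $n=8$. Choose $x\in S$ with $|x^S|_p=|L|_p$, and let $y\in G$ be a preimage of $x$. By Lemma \ref{basic}(i), $|K:C_K(y)|\cdot|L|_p$ divides $|y^G|$, so $y$ centralizes $K$. The normal subgroup $C_G(K)K/K$ of $\bG$ therefore contains $S$. A nontrivial element of $Z(K)$ then has class size at most $|\Out(L)|=2d^2f<\mu$, contrary to Lemma \ref{size}. Hence $K=1$, and we may assume that $L\leq G\leq\Aut(L)$.

By \cite[Theorem 2.5.12]{GLS}, $\Aut(L)=\tL\rtimes(F\times\Gamma)$. Here $F$ is the cyclic group of field automorphisms, of order $f$. The group $\Gamma$ of graph automorphisms is $Sym_3$ for $n=4$ and has order $2$ for $n=8$. It centralizes a subgroup $H\leq L$ of type $G_2(q)$ or $B_7(q)$, respectively. The order of $H$ is divisible by $q^{2n-2}-1$, and so by $|L|_r$ and by $|L|_s$.

\emph{Diagonal automorphisms.} Put $G_0=G\cap\tL$, and let $x\in L$ be regular unipotent. Then $C_{\tL}(x)$ is a $p$-group. So $|G_0|_{p'}$ divides $|x^{G_0}|$, which divides $|L|$. As $|G_0:L|$ is prime to $p$, we get $G_0=L$.

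\emph{Field automorphisms.} Suppose that $f>1$, and take $x\in H$ of order $s$. The class $x^L$ is fixed by $\Gamma$. It is also fixed by $\tL$, since $x$ is semisimple. The nontrivial eigenvalues of $x$ are the powers $\lambda^{q^i}$ of some $\lambda$ of order $s$. If the field automorphism $\xi\mapsto\xi^{p^a}$ fixes $x^L$, then $p^a\equiv q^i\pmod s$ for some $i$, and so $f$ divides $a$. Thus the stabilizer of $x^L$ in $\Aut(L)$ is $\tL\Gamma$. By Lemma \ref{rs}(i),
\[
|x^G|=j\,|L|/\tau_s,\qquad\text{where } j=|G:G\cap\tL\Gamma|\leq f<s.
\]
This class size is prime to $s$, so $j=1$ by Lemma \ref{rs}(ii). Hence $G\leq\tL\Gamma$, which also holds when $f=1$.

\emph{Graph automorphisms.} Now $|G:L|$ divides $6$. For even $q$ we have $\tL=L$. For odd $q$, the group $\tL\Gamma/L$ is $Sym_4$ or dihedral of order $8$, and $\tL/L$ is a normal four-subgroup. In each case, every element of prime order in $\tL\Gamma/L$ outside $\tL/L$ is conjugate into $\Gamma L/L$. So if $G\neq L$, then $G$ contains a conjugate $y$ of a nontrivial element of $\Gamma$. Then $|y^G|$ divides $6|L:H|$, so it is prime to $rs$ and smaller than $|L|/7$. This contradicts Lemma \ref{rs}(iii). Hence $G=L$.
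\end{proof}

This completes the proof of the Theorem.

\end{document}
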